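\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Rad}{{\rm Rad}}
\newcommand{\LPR}{{\rm LPR}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{A short proof of two theorems on the vector-valued
Littlewood-Paley-Rubio de Francia inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Potapov, Sukochev and Xu proved that a Banach lattice with UMD
$2$-concavification has the property $\LPR_p$ for $2<p<\infty$, and that
in any Banach space $\LPR_q$ implies $\LPR_p$ for $q\le p<\infty$. This
note derives both theorems from one estimate, obtained by an integration
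by parts. The proof needs no dyadic decomposition of the intervals, no
kernel estimate and no multiplier theorem. Rubio de Francia's scalar
inequality is not assumed; it comes out as a special case.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a complex Banach space, $L^p(\R;X)$ is the
corresponding Bochner space, and
$\hat f(\xi)=\int f(t)e^{-2\pi\ii t\xi}\,dt$. To an interval
$I\subseteq\R$ we attach the Fourier projection
\[
 S_If(t)=\int_I\hat f(\xi)\,e^{2\pi\ii t\xi}\,d\xi .
\]
Rubio de Francia's theorem \cite{R85} states that, for $2\le p<\infty$,
\begin{equation}\label{scalar}
 \Big\|\Big(\sum_j|S_{I_j}f|^2\Big)^{1/2}\Big\|_{L^p(\R)}
 \le c_p\,\|f\|_{L^p(\R)}
\end{equation}
uniformly over all families $(I_j)$ of pairwise disjoint intervals.

For $X$-valued functions, random sums take the place of the square
function. Let $(\e_j)$ be independent random signs, and let $\Rad(X)$ be
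the completion of the finite sums $\sum\e_jx_j$ in the norm
$({\mathbb E}\|\sum\e_jx_j\|_X^2)^{1/2}$. Thus $\Rad(\C)=\ell^2$. Kahane's
\emph{contraction principle} says that
\[
 \Big\|\sum_j\e_j\alpha_jx_j\Big\|_{\Rad(X)}
 \le2\,\Big\|\sum_j\e_jx_j\Big\|_{\Rad(X)},
 \qquad \alpha_j\in\C,\quad|\alpha_j|\le1 .
\]
In the terminology of \cite{BGT}, $X$ has the \emph{$\LPR_p$ property},
$2\le p<\infty$, with constant $c$ if
\begin{equation}\label{LPR}
 \Big\|\sum_j\e_jS_{I_j}f\Big\|_{L^p(\R;\Rad(X))}\le c\,\|f\|_{L^p(\R;X)}
\end{equation}
for all $f\in L^p(\R;X)$ and all pairwise disjoint intervals $I_j$. By
Plancherel's theorem, $\C$ has $\LPR_2$ with constant $1$. UMD and
type~$2$ are necessary conditions for \eqref{LPR} \cite{HTY}; see
\cite{CH} for a recent account of the open question of their sufficiency.

Potapov, Sukochev and Xu \cite{PSX} proved two theorems about this
property. The first concerns a Banach lattice $X$ and its
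$2$-concavification $X_{(2)}$, given by
$\|x\|_{X_{(2)}}=\||x|^{1/2}\|_X^2$: if $X_{(2)}$ is a UMD Banach space,
then $X$ has $\LPR_p$ for $2<p<\infty$. The second says that for an
arbitrary Banach space $\LPR_q$ implies $\LPR_p$ when $q\le p<\infty$.
Both proofs begin by cutting each $I_j$ into dyadic pieces and applying
Bourgain's multiplier theorem. The first then quotes the pointwise
estimate that is the heart of \cite{R85}. The second rebuilds the kernel
estimate of \cite{R85} for Banach spaces, using type~$2$, $2$-summing
operators and an inequality for exponential sums with gaps, and it also
needs an operator-valued multiplier theorem. Amenta, Lorist and Veraar
\cite{ALV} later deduced the first theorem by extrapolation from the
weighted form of \eqref{scalar}, which rests on the same pointwise
estimate. We know of no other proof of the second.

We shall prove both theorems (Theorems \ref{lattice} and \ref{general}
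below) without these tools. We write the indicator of each $I_j$ as a sum
of two functions that are affine on $I_j$. For the resulting operators,
the derivative of the commutator with multiplication by $t$ is again an
operator with affine symbols. The hypothesis $\LPR_q$ therefore controls
it, and this replaces all kernel estimates. Beyond the contraction
principle, the second theorem then needs only the Hardy-Littlewood maximal
theorem. The first needs the lattice version of that theorem and standard
facts about lattices, as do the proofs in \cite{PSX} and \cite{ALV}.

Several ingredients come from earlier work. The plan of bounding a sharp
function by a maximal function is Rubio de Francia's \cite{R85}, and the
passage to lattices in Section~\ref{sec:lattice} is that of \cite{PSX}.
Closest to our decomposition is the work of Osipov \cite{Os}, which builds
on \cite{KP}. He splits each indicator into two pieces with one jump each,
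moves the jumps to the origin, and proves a scalar sharp function estimate
for the resulting operators. His pieces are smooth on the interval, and
his proof goes through a lacunary decomposition and Rubio de Francia's
operators. The scalar case of Proposition~\ref{main} also follows from the
sparse bounds obtained by time-frequency methods in \cite{GRS,DFPR}.
Finally, the division by a linear function in Lemma~\ref{sharp} is the
classical device for defining the Hilbert transform of a bounded function.
What we add is the choice of affine pieces together with the identity of
Lemma~\ref{comm}.

\section{Affine decomposition}\label{sec:affine}

Let $\D(X)$ be the space of finite sums $\sum_k\varphi_kx_k$ with
$\varphi_k\in C_c^\infty(\R)$ and $x_k\in X$. As usual, \eqref{LPR} need
only be checked for $f\in\D(X)$ and finitely many bounded intervals of
positive length. Unbounded intervals are then reached by truncation and
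Fatou's lemma, general $f$ by density, and infinite families by monotone
convergence. (The infinite series converges because $X$ is then UMD and so
contains no copy of $c_0$.)

In this section we fix such a finite disjoint family $(I_j)$, with
endpoints $a_j<b_j$, and we assume that
\emph{$X$ has $\LPR_q$ with constant $c$} for some $2\le q<\infty$.
We denote by $M$ the uncentred Hardy-Littlewood maximal operator. For
$X$-valued $f$ and real-valued $v$ we put
\[
 M_qf=\big[M(\|f\|_X^q)\big]^{1/q},\qquad
 v^\sharp(t)=\sup_{Q\ni t}\,\inf_{\gamma\in\R}\frac1{|Q|}\int_Q|v-\gamma| ,
\]
where $Q$ runs over bounded intervals. The norm of $\Rad(X)$ is written
$\|\cdot\|$, and $L^q$-norms over $\R$ are written $\|\cdot\|_q$.

\paragraph{The operators $A$ and $B$.}
Choose an endpoint $u_j$ of each $I_j$. Let $m_j$ be the affine function
equal to $1$ at $u_j$ and to $0$ at the other endpoint. For $f\in\D(X)$
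define
\begin{align*}
 A_jf(t)&=\int_{I_j}m_j(\xi)\,\hat f(\xi)\,e^{2\pi\ii t(\xi-u_j)}\,d\xi,
 & Af&=\sum_j\e_jA_jf,\\
 B_jf(t)&=\int_{I_j}\big(1-m_j(\xi)\big)\,\hat f(\xi)\,
          e^{2\pi\ii t(\xi-u_j)}\,d\xi,
 & Bf&=\sum_j\e_jB_jf .
\end{align*}
All these functions are smooth in $t$. Write $A^a$ for $A$ when every
$u_j=a_j$, and $A^b$ when every $u_j=b_j$. The two corresponding functions
$m_j$ add up to $1$, so
\[
 S_{I_j}f(t)=e^{2\pi\ii ta_j}A^a_jf(t)+e^{2\pi\ii tb_j}A^b_jf(t).
\]
By the contraction principle,
\begin{equation}\label{split}
 \Big\|\sum_j\e_jS_{I_j}f(t)\Big\|\le2\,\|A^af(t)\|+2\,\|A^bf(t)\|,
 \qquad t\in\R .
\end{equation}

\begin{lem}\label{Lq}
If $g\in\D(X)$, then $\|Ag\|_q\le2c\,\|g\|_q$ and
$\|Bg\|_q\le2c\,\|g\|_q$.
\end{lem}

\begin{proof}
For $0<\theta<1$ the sets $I_j(\theta)=\{\xi\in I_j:m_j(\xi)>\theta\}$ are
pairwise disjoint intervals. As with Fej\'er means, Fubini's theorem gives
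\[
 A_jg(t)=e^{-2\pi\ii tu_j}\int_0^1S_{I_j(\theta)}g(t)\,d\theta .
\]
Remove the exponentials by the contraction principle, then apply
Minkowski's inequality and, for each $\theta$, the $\LPR_q$ property. For
$B$, replace $m_j$ by $1-m_j$.
\end{proof}

\paragraph{A commutator identity.}
The next lemma is the key step.

\begin{lem}\label{comm}
If $g\in\D(X)$ and $\rho:\R\to\C$ is affine, then
\[
 \big(A(\rho g)-\rho\,Ag\big)'=-\rho'\,Bg .
\]
\end{lem}

\begin{proof}
The identity is linear in $\rho$ and trivial for constants, so let
$\rho(t)=t$. Then $2\pi\ii\,\widehat{\rho g}=-(\hat g)'$. The quadratic
polynomial $P_j(\xi)=(\xi-u_j)\,m_j(\xi)$ vanishes at both endpoints of
$I_j$. Since $(\xi-u_j)\,m_j'=m_j-1$, it satisfies $P_j'=m_j-(1-m_j)$.
We differentiate under the integral sign and integrate by parts, with no
boundary terms:
\begin{align*}
 \big(A_j(\rho g)\big)'(t)
 &=-\int_{I_j}P_j(\xi)\,(\hat g)'(\xi)\,e^{2\pi\ii t(\xi-u_j)}\,d\xi\\
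 &=\int_{I_j}\big(P_j'(\xi)+2\pi\ii t\,P_j(\xi)\big)\,\hat g(\xi)\,
   e^{2\pi\ii t(\xi-u_j)}\,d\xi\\
 &=A_jg(t)-B_jg(t)+t\,(A_jg)'(t).
\end{align*}
The last line equals $(\rho A_jg)'(t)-B_jg(t)$. Multiply by $\e_j$ and sum
over $j$.
\end{proof}

\paragraph{The sharp function estimate.}
The two lemmas control the oscillation of $Af$.

\begin{lem}\label{sharp}
If $f\in\D(X)$ and $v(t)=\|Af(t)\|$, then $v^\sharp\le9c\,M_qf$.
\end{lem}

\begin{proof}
Fix a bounded interval $Q$ and a point $s\in Q$. Put
\[
 \rho(t)=1+\ii\,\frac{t-s}{|Q|},\qquad g=\frac f\rho\in\D(X),\qquad
 y=Af(s)-Ag(s).
\]
Integrating the identity of Lemma~\ref{comm} from $s$ to $t$, we get
\[
 Af(t)-y=\rho(t)\,Ag(t)-\frac{\ii}{|Q|}\int_s^tBg .
\]
On $Q$ we have $|\rho|\le\sqrt2$. Hence, by H\"older's inequality and
Lemma~\ref{Lq},
\[
 \frac1{|Q|}\int_Q\|Af-y\|
 \le\frac1{|Q|}\int_Q\big(\sqrt2\,\|Ag\|+\|Bg\|\big)
 \le5c\,|Q|^{-1/q}\,\|g\|_q .
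\]
Next, $|\rho|^q\ge|\rho|^2$ on $\R$. The function $|Q|^{-1}|\rho(t)|^{-2}$
decreases with $|t-s|$ and has integral $\pi$, so
\[
 \frac{\|g\|_q^q}{|Q|}
 \le\int_\R\frac{\|f(t)\|_X^q}{|Q|\,|\rho(t)|^2}\,dt
 \le\pi\,\big(M_qf(s)\big)^q .
\]
Since $\big|v-\|y\|\big|\le\|Af-y\|$ and $5\pi^{1/q}\le5\sqrt\pi<9$, the
lemma follows.
\end{proof}

\paragraph{Duality.}
The following form of the Fefferman-Stein inequality is well known
(compare \cite[Chapter~IV, \S2]{St} and \cite{Le}). We include the
standard stopping time proof.

\begin{lem}\label{FS}
If $0\le v\in L^q(\R)$ and $w\ge0$ is measurable, then
\[
 \int_\R v\,w\le8\int_\R v^\sharp\,Mw .
\]
\end{lem}

\begin{proof}
By monotone convergence we may take $w$ bounded with compact support. For
$k\in\Z$ let ${\mathcal Q}_k$ be the family of maximal dyadic intervals on
which the mean of $w$ exceeds $2^k$. Let $w_k$ be obtained from $w$ by
replacing it with its mean on each $Q\in{\mathcal Q}_k$. Then
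$0\le w_k\le2^{k+1}$ a.e.\ and $\int w_k=\int w$. So $w_k\to0$ in
$L^{q'}(\R)$ as $k\to-\infty$, while $w_k=w$ for large $k$.

Each interval of ${\mathcal Q}_{k+1}$ lies in one of ${\mathcal Q}_k$.
Hence $w_{k+1}-w_k$ has integral zero on each $Q\in{\mathcal Q}_k$ and
vanishes outside these intervals. Its modulus is at most $2^{k+2}$.
Therefore
\begin{align*}
 \int_\R vw=\sum_k\int_\R v\,(w_{k+1}-w_k)
 &\le\sum_k2^{k+2}\sum_{Q\in{\mathcal Q}_k}\inf_\gamma\int_Q|v-\gamma|\\
 &\le\sum_k2^{k+2}\int_{\{Mw>2^k\}}v^\sharp
 \le8\int_\R v^\sharp\,Mw .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{main}
Let $X$ have $\LPR_q$ with constant $c$. Then, for every $f\in\D(X)$ and
every measurable $w\ge0$,
\[
 \int_\R\Big\|\sum_j\e_jS_{I_j}f\Big\|_{\Rad(X)}\,w
 \le288\,c\int_\R M_qf\cdot Mw .
\]
\end{prop}

\begin{proof}
The functions $\|A^af(\cdot)\|$ and $\|A^bf(\cdot)\|$ belong to $L^q(\R)$
by Lemma~\ref{Lq}. Apply Lemmas \ref{FS} and \ref{sharp} to each of them
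and use \eqref{split}.
\end{proof}

\section{The LPR property of Banach lattices}\label{sec:lattice}

\begin{thm}[\cite{PSX}]\label{lattice}
Let $X$ be a Banach lattice and let $2<p<\infty$. If $X_{(2)}$ is a Banach
space with the UMD property, then $X$ has $\LPR_p$.
\end{thm}

Real lattices are understood to be complexified. We list the published
facts about lattices that the proof uses.

\begin{rk}\label{facts}
\begin{enumerate}[i)]
\item A UMD lattice has finite cotype, and is therefore $r$-concave for
some $r<\infty$ \cite[\S1.f]{LT}.

\item Let $E$ be a separable Banach lattice that is $r$-concave for some
$r<\infty$. Then $E$ is order continuous and has a weak unit. So $E$ and
$E^*$ can be realised as Banach function spaces on a probability space
$(\Omega,\mu)$, in duality through the integral
\cite[Theorem~1.b.14]{LT}. Moreover, $\|\sum\e_jx_j\|_{\Rad(E)}$ is
equivalent to $\|(\sum|x_j|^2)^{1/2}\|_E$ \cite[Theorem~1.d.6]{LT}.

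\item If $E$ is a Banach function space and $E_{(2)}$ is a UMD Banach
space, then $E$ is UMD \cite[Theorem~4]{R86}, and hence so is $E^*$.

\item If $E$ is a UMD Banach function space on $\Omega$ and $1<r<\infty$,
then $M$, acting in $t\in\R$ for each fixed $\omega\in\Omega$, is bounded
on $L^r(\R;E)$ (\cite{Bo}, \cite[Theorem~3]{R86}).
\end{enumerate}
The last two facts are recalled in this form in \cite[\S2.3]{ALV}.
\end{rk}

\begin{proof}[Proof of Theorem~\ref{lattice}]
A failure of $\LPR_p$ would be witnessed by a sequence in $\D(X)$, and the
hypothesis passes to closed sublattices. So we may take $X$ separable. By
i), $X_{(2)}$ is $r$-concave for some $r<\infty$, which means that $X$ is
$2r$-concave. By ii) and iii), the three spaces $X$, $X^*$ and $X_{(2)}$
are UMD function spaces on some $(\Omega,\mu)$. By ii) again, it is enough
to bound the norm in $L^p(\R;X)$ of
\[
 G(t,\omega)=\Big(\sum_j|S_{I_j}f(t,\omega)|^2\Big)^{1/2},
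\]
where $f\in\D(X)$ and $(I_j)$ is a family as in Section~\ref{sec:affine}.

Let $0\le w\in L^{p'}(\R;X^*)$. The space $\C$ has $\LPR_2$ with constant
$1$, so Proposition~\ref{main} applies with $q=2$ to the scalar functions
$f(\cdot,\omega)$ and $w(\cdot,\omega)$. Integrating over $\omega$, we
obtain
\begin{align*}
 \int_{\R\times\Omega}G\,w
 &\le288\int_{\R\times\Omega}\big[M(|f|^2)\big]^{1/2}\,Mw\\
 &\le288\,\big\|M(|f|^2)\big\|_{L^{p/2}(\R;X_{(2)})}^{1/2}\,
      \|Mw\|_{L^{p'}(\R;X^*)}\\
 &\le C_{p,X}\,\|f\|_{L^p(\R;X)}\,\|w\|_{L^{p'}(\R;X^*)} .
\end{align*}
The last step is iv), for $X_{(2)}$ with exponent $p/2>1$ and for $X^*$
with exponent $p'$. Taking the supremum over $w$ of norm at most one gives
$\|G\|_{L^p(\R;X)}\le C_{p,X}\|f\|_{L^p(\R;X)}$.
\end{proof}

\section{The LPR property of arbitrary Banach spaces}

\begin{thm}[\cite{PSX}]\label{general}
Let $2\le q\le p<\infty$. Every Banach space with $\LPR_q$ has $\LPR_p$.
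\end{thm}

\begin{proof}
Let $X$ have $\LPR_q$ with constant $c$, and let $p>q$. Take $f\in\D(X)$
and $(I_j)$ as in Section~\ref{sec:affine}. Recall that the norm of $M$ on
$L^r(\R)$ is at most an absolute constant times $r/(r-1)$. For $w\ge0$
with $\|w\|_{p'}\le1$, Proposition~\ref{main} and H\"older's inequality
therefore give
\[
 \int_\R\Big\|\sum_j\e_jS_{I_j}f\Big\|_{\Rad(X)}w
 \le288\,c\,\|M_qf\|_p\,\|Mw\|_{p'}
 \le C\,c\,p\,\Big(\frac p{p-q}\Big)^{1/q}\|f\|_p ,
\]
with $C$ absolute. Taking the supremum over $w$ yields \eqref{LPR}.
\end{proof}

\begin{rk}
For $X=\C$ and $q=2$, Theorem~\ref{general} derives Rubio de Francia's
inequality \eqref{scalar} from Plancherel's theorem. In general, the
$\LPR_p$ constant obtained above is $O(p)$ as $p\to\infty$. This order
cannot be improved for any $X\ne\{0\}$, since the norm of the single
projection $S_{(0,\infty)}$ on $L^p(\R)$ already grows like $p$.
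\end{rk}

\end{document}
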